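\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage[utf8]{inputenc}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\usepackage[a4paper,scale={0.72,0.74},marginratio={1:1}]{geometry}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\bbE}{\mathbb E}
\newcommand{\bbP}{\mathbb P}
\newcommand{\bbN}{\mathbb N}
\newcommand{\bP}{\mathrm P}
\newcommand{\bE}{\mathrm E}
\newcommand{\cE}{\mathcal E}
\newcommand{\oF}{\overline F}
\newcommand{\gb}{\beta}
\newcommand{\gep}{\varepsilon}
\newcommand{\gl}{\lambda}
\newcommand{\gL}{\Lambda}
\newcommand{\gs}{\sigma}
\newcommand{\beq}{\begin{equation}}
\newcommand{\eeq}{\end{equation}}

\begin{document}

\title[The simple random walk among arbitrary renewal traps]{Limit laws for the survival probability of a simple random walk among arbitrary renewal traps}
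\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A simple random walk on the half-line is killed with probability $1-e^{-\gb}$ at each visit to a renewal set of traps. Poisat and Simenhaus found a limit law for the logarithm of the quenched survival probability $Z_n$ when the gaps between traps follow a power law. We treat all gap distributions. We first show that $-\log Z_n$ is equivalent to an explicit minimum in every deterministic environment with unbounded gaps. We then prove that, for an unbounded gap $T_1$, the variable $-\log Z_n$ has a scaling limit if and only if $\bbP(T_1>t)$ varies regularly or rapidly and $\bbE(x\wedge\log T_1)$ varies regularly. The possible limits are the Weibull laws with shape parameter at least one, the constants, and Darling's laws for the ratio of a sum to its largest term. This settles the case of tail exponent zero, which was left open. Finally, for every positive and finite tail exponent, we give an asymptotic equivalent of $Z_n$ itself and the exact order of the error in the variational formula.
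\end{abstract}

\maketitle

{\it Conventions.} We write $\bbN=\{1,2,\dots\}$. The letters $c$ and $C$ stand for positive constants that need not be the same at each occurrence, and $f\asymp g$ means $cg\le f\le Cg$.

\section{Introduction and model}\label{sec:intro}

We study the probability $Z_n$ that a one-dimensional simple random walk survives for $n$ steps in a frozen field of soft traps whose spacings, called gaps, are independent and identically distributed. Poisat and Simenhaus~\cite{PS20} considered this model under the assumption that the first gap $T_1$ satisfies
\beq\label{eq:power}
\bbP(T_1=k)\sim c_\tau k^{-(1+\gamma)},\qquad k\to\infty,\qquad 0<\gamma<\infty.
\eeq
They proved that $-n^{-\gamma/(\gamma+2)}\log Z_n$ converges in law to the minimum of $\gl x+\pi^2/(2y^2)$ over the points $(x,y)$ of a Poisson process, where $\gl$ is the cost of crossing one trap. They left open the case $\gamma=0$, in which $\gl$ may be infinite. In~\cite{PS24} they showed, again under~\eqref{eq:power}, that the surviving walk localizes in one gap.

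We strengthen their limit theorem in three ways. Theorem~\ref{thm:det} gives a variational formula for $\log Z_n$ that holds in each environment with unbounded gaps, random or not. Theorem~\ref{thm:class}, our main result, replaces~\eqref{eq:power} by a condition that is necessary and sufficient for the existence of a scaling limit, and identifies all the limits. Theorem~\ref{thm:sharp} determines $Z_n$ up to a factor $1+o(1)$, for a class of gap distributions containing~\eqref{eq:power}.

\medskip
{\it Outline.} The rest of this section defines the model and discusses related work. The results are stated and commented on in Section~\ref{sec:results}. Section~\ref{sec:tools} provides three deterministic estimates, from which Theorem~\ref{thm:det} is derived in Sections~\ref{sec:LB} and~\ref{sec:UB}. Theorems~\ref{thm:class} and~\ref{thm:sharp} are proved in Sections~\ref{sec:class} and~\ref{sec:sharp}. The appendix deals with bounded gaps.

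\subsection{A random walk among soft traps}
Under $\bP_x$, let $S$ be a simple symmetric random walk on $\mathbb Z$ started at $x$. Put $\bP=\bP_0$ and $H_x=\inf\{n\ge1\colon S_n=x\}$. An {\it environment} is a sequence of integers $0=\tau_0<\tau_1<\cdots$. The points $\tau_1,\tau_2,\dots$ are the {\it traps} and the numbers $T_i=\tau_i-\tau_{i-1}$ are the {\it gaps}. Fix $\gb>0$ and set
\[
w(x)=\begin{cases}0&\text{if }x\le0,\\ e^{-\gb}&\text{if $x$ is a trap},\\ 1&\text{otherwise.}\end{cases}
\]
The death time $\gs$ and the survival probability are defined by
\beq
\bP_x(\gs>n\mid S)=\prod_{k=1}^n w(S_k),\qquad Z_n=\bP(\gs>n).
\eeq
This is the quantity studied in~\cite{PS20}; we have only included the wall at the origin in the definition of $\gs$.

\subsection{The law of the traps}\label{sec:traps}
When the environment is random, its law is $\bbP$ and the gaps are i.i.d.\ with an arbitrary distribution on $\bbN$. Outside the appendix we suppose that $T_1$ is unbounded. Two functions will matter:
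\beq
\oF(t)=\bbP(T_1>t),\qquad m(x)=\bbE(x\wedge\log T_1)=\int_0^x\oF(e^y)\,dy.
\eeq
A positive function $g$ is {\it regularly varying with index $p$}, at infinity or at zero, if $g(vx)/g(x)\to v^p$ there for all $v>0$. It is {\it slowly varying} if $p=0$. For $\oF$ we also allow the index $-\infty$ (rapid variation), which means that $\oF(vt)/\oF(t)\to0$ for all $v>1$. We use the following facts, valid at infinity and at zero, see~\cite[Theorems~1.4.1, 1.5.11 and~1.7.2]{BGT}.
\begin{itemize}
\item[(R1)] If $g$ is measurable and $g(vx)/g(x)$ has a limit in $(0,\infty)$ for all $v$ in a set of positive measure, then $g$ is regularly varying.
\item[(R2)] If $g$ is locally integrable and has index $p>-1$, then $\int_0^xg\sim xg(x)/(p+1)$.
\item[(R3)] If $g$ is monotone and $\int_0^xg$ has index $p>0$, then $xg(x)\sim p\int_0^xg$.
\end{itemize}

\subsection{Polymers and the parabolic Anderson model}
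The number $Z_n$ is also the partition function of a directed polymer repelled by interfaces at heights $\tau_i$. Equally spaced interfaces were analysed by Caravenna and P\'etr\'elis~\cite{CP}. Geometric gaps give Bernoulli traps, for which $-\log Z_n$ is almost surely equivalent to a multiple of $n/(\log n)^2$, see Antal~\cite{An} and, for the Brownian model, Sznitman~\cite{Sz}. For the parabolic Anderson model with i.i.d.\ heavy-tailed potential, weak limit theorems are due to van der Hofstad, M\"orters and Sidorova~\cite{HMS}. Biskup and K\"onig~\cite{BK} discovered that, in dimension one, very heavy lower tails of an i.i.d.\ potential make travelling so expensive that the quenched decay rate changes. We meet a similar effect when $\bbE\log T_1=\infty$, although here the expensive regions are the long gaps themselves.

\section{Results}\label{sec:results}

We begin with an exact expression for the cost of crossing traps (Section~\ref{sec:cost}) and with the definition of the normalization (Section~\ref{sec:norm}). The theorems follow in Section~\ref{sec:statements}.

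\subsection{Cost of crossing traps}\label{sec:cost}
For $\mu\in\mathbb R$, let $u_\mu$ be the solution of
\beq\label{eq:u}
u_\mu(0)=0,\quad u_\mu(1)=1,\qquad u_\mu(x+1)+u_\mu(x-1)=\frac{2\mu}{w(x)}\,u_\mu(x),\quad x\ge1.
\eeq
Write $u=u_1$ and $b=2(e^\gb-1)$. The function $u$ is affine between traps, and its slope increases by $b\,u(\tau_i)$ at $\tau_i$. By induction,
\beq\label{eq:affine}
u(\tau_{\ell-1}+y)=e^{\gL_{\ell-1}}(r_\ell+y),\qquad 0\le y\le T_\ell,
\eeq
where $r_1=0$, $\gL_0=0$ and
\beq\label{eq:riccati}
r_{i+1}=\frac{r_i+T_i}{1+b(r_i+T_i)},\qquad \gL_\ell=\sum_{i=1}^\ell\log\big(1+b(r_i+T_i)\big).
\eeq
This is the usual Riccati recursion for a one-dimensional Schr\"odinger operator, see~\cite{BL}. We have $1/(1+b)\le r_i\le1/b$ for $i\ge2$, and therefore
\beq\label{eq:incr}
\log(1+bT_i)\le\gL_i-\gL_{i-1}\le\log(2+bT_i),\qquad i\ge1.
\eeq
Lemma~\ref{lem:exact} below gives $\bP(H_{\tau_\ell}<\gs)=e^{-\gb-\gL_\ell}/(2r_{\ell+1})$. Thus $\gL_\ell$ is the cost of crossing $\ell$ traps, up to a bounded term, and the constant in the next statement is the one of~\cite{PS20}.

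\begin{proposition}\label{pr:lln}
If $\bbE\log T_1<\infty$, then $\gL_\ell/\ell$ converges a.s.\ to a constant $\gl(\gb)\in(0,\infty)$. Otherwise $\gL_\ell\sim\sum_{i\le\ell}\log T_i$ a.s.
\end{proposition}

\begin{proof}
The maps $r_i\mapsto r_{i+1}$ are contractions of $[0,1/b]$ with ratio at most $(1+b)^{-2}$. Extend the gaps to a two-sided i.i.d.\ sequence. Iterating from $-\infty$ yields a solution $(\bar r_i)$ such that $(\bar r_i,T_i)$ is stationary and ergodic, and $r_i-\bar r_i\to0$. The ergodic theorem gives the first claim, with $\gl(\gb)=\bbE\log(1+b(\bar r_1+T_1))$. The second follows from~\eqref{eq:incr} and the law of large numbers.
\end{proof}

\subsection{The normalization}\label{sec:norm}
Let $\kappa(a)=\gl(\gb)$ if $\bbE\log T_1<\infty$, and $\kappa(a)=m(a)$ otherwise. Define
\beq
I(v)=\int_0^v\oF\Big(\frac{\pi}{\sqrt{2s}}\Big)ds,\qquad \Phi_n(a)=\frac{n\,I(a/n)}{\kappa(a)},\qquad a,v>0.
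\eeq
The function $I$ is convex, and we write $I'$ for the integrand.

\begin{lemma}\label{lem:N}
The equation $\Phi_n(N)=1$ has a unique solution $N=N(n)$. It satisfies $N\to\infty$, $N=o(n)$ and $N(n)\le N(n+1)\le(1+\frac1n)N(n)$.
\end{lemma}

\begin{proof}
Write $\Phi_n(a)=\frac{I(a/n)}{a/n}\cdot\frac{a}{\kappa(a)}$. The function $I(v)/v$ is continuous and increases strictly from $0$ to $1$. The function $a/\kappa(a)$ is continuous, non-decreasing and unbounded, since $\kappa$ is concave and $\kappa(a)=o(a)$. So $\Phi_n$ is an increasing bijection of $(0,\infty)$. The same factorization shows that $\Phi_n(a)\to0$ and $\Phi_n(an)\to\infty$ for fixed $a$, and that $\Phi_{n+1}(a)\le\Phi_n(a)\le\Phi_{n+1}((1+\frac1n)a)$.
\end{proof}

\subsection{Statement of the results}\label{sec:statements}
A walk that settles in the $\ell$-th gap pays $\gL_{\ell-1}$ to get there. It then pays $\log(T_\ell\wedge\sqrt n)$ to move away from the trap $\tau_{\ell-1}$, and $\pi^2n/(2T_\ell^2)$ to remain in the gap. We therefore set
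\beq\label{eq:M}
G_n(\ell)=\gL_{\ell-1}+\log(T_\ell\wedge\sqrt n)+\frac{\pi^2n}{2T_\ell^2},\qquad M_n=\min_{\ell\ge1}G_n(\ell).
\eeq
The competition between the first and last terms is the one identified in~\cite{PS20}. The middle term is negligible under~\eqref{eq:power}, but it is of leading order for the heaviest tails.

\begin{theorem}\label{thm:det}
For each $\gep\in(0,1)$ there is $C=C(\gb,\gep)$ such that, in every environment and for every $n\ge C$ with $M_n\le n/C$,
\[
(1-\gep)M_n\le-\log Z_n\le(1+\gep)M_n.
\]
In particular, $-\log Z_n\sim M_n$ in every environment with $\sup_\ell T_\ell=\infty$.
\end{theorem}

To describe the limit laws, let $W_\gamma$, for $0\le\gamma<\infty$, and $Y_\alpha$, for $0\le\alpha<1$, be random variables with
\beq\label{eq:laws}
\bbP(W_\gamma>v)=\exp(-v^{1+\gamma/2}),\qquad
\bbE e^{-zY_\alpha}=\Big(1+z\int_0^1e^{z(1-y)}y^{-\alpha}dy\Big)^{-1},\qquad v,z\ge0.
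\eeq
Put $W_\infty=1$, and note that $Y_0=1$. The law of $Y_\alpha$ was found by Darling~\cite{Da} as the limit of the ratio of the sum to the maximum of i.i.d.\ positive variables with tail exponent $\alpha$.

\begin{theorem}\label{thm:class}
Let the gaps be i.i.d.\ and unbounded. The following are equivalent.
\begin{itemize}
\item[(a)] There are constants $c_n>0$ such that $-c_n^{-1}\log Z_n$ converges in $\bbP$-distribution to a finite random variable that is not a.s.\ zero.
\item[(b)] At infinity, $\oF$ is regularly varying with some index $-\gamma\in[-\infty,0]$, and $m$ is regularly varying with some index $\rho\in[0,1]$.
\end{itemize}
If they hold with $\rho=0$, which is always the case when $\bbE\log T_1<\infty$, then
\beq\label{eq:weibull}
-\frac1N\log Z_n\Longrightarrow W_\gamma.
\eeq
If they hold with $\rho>0$, then $\gamma=0$ and
\beq\label{eq:darling}
-\frac{2}{\log n}\log Z_n\Longrightarrow Y_{1-\rho}.
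\eeq
\end{theorem}

Our last result concerns $Z_n$ rather than its logarithm. Let $\ell$ be the smallest minimizer in~\eqref{eq:M}, let $T=T_\ell$, and let $\ell'=\min\{i>\ell\colon T_i>T\}$. Denote by $\mu_n$ the largest root of the polynomial $\mu\mapsto u_\mu(\tau_{\ell'-1})$, and put
\[
s_n=u_{\mu_n}(\tau_{\ell-1}+1)-u_{\mu_n}(\tau_{\ell-1}).
\]

\begin{theorem}\label{thm:sharp}
Suppose that $\oF$ is regularly varying with index $-\gamma$, where $0<\gamma<\infty$. For each $\delta>0$ there is $C$ such that, for all large $n$, the following holds with $\bbP$-probability at least $1-\delta$. We have $C^{-1}\le T/\sqrt{n/N}\le C$,
\beq\label{eq:sharp}
Z_n=\frac{2\mu_n^{\,n}}{T s_n}\,(1+e_n)\quad\text{with}\quad|e_n|\le\frac CT,
\eeq
and
\beq\label{eq:second}
\frac{n}{CT^3}-C\le\log Z_n+M_n\le\frac{Cn}{T^3}+C.
\eeq
\end{theorem}

\subsection{Comments}\label{sec:comments}
The following remarks illustrate the theorems and delimit their scope.

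\medskip\noindent{\bf 1.} Under~\eqref{eq:power} we have $\oF(t)\sim ct^{-\gamma}$ with $c=c_\tau/\gamma$, so that
\[
N\sim\frac12\Big(\frac{\gl(\gb)\pi^\gamma(\gamma+2)}{c}\Big)^{\frac2{\gamma+2}}n^{\frac{\gamma}{\gamma+2}}.
\]
Then~\eqref{eq:weibull} is the theorem of~\cite{PS20}, the constant in the Poisson intensity there being read as the tail constant $c$. By~\eqref{eq:second}, $Z_ne^{M_n}$ is tight in $(0,\infty)$ if $\gamma\le1$, whereas $\log Z_n+M_n$ is exactly of order $n^{(\gamma-1)/(\gamma+2)}$ if $\gamma>1$. In~\cite{PS24} the same ratio $n/T^3$ counts the excursions of the surviving walk out of the optimal gap when $\gamma>1$.

\medskip\noindent{\bf 2.} For a slowly varying tail, a scaling limit exists exactly when $m$ is regularly varying. This answers the question in Comment~5 of~\cite{PS20}. Suppose for instance that $\oF(t)\sim c(\log t)^{-\alpha}$. If $\alpha\ge1$, the limit is the standard exponential law, and
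\[
N\sim\frac{\gl(\gb)}c\Big(\frac{\log n}2\Big)^\alpha\quad(\alpha>1),\qquad N\sim\frac12\log n\,\log\log n\quad(\alpha=1).
\]
The case $\alpha=1$ is the example singled out in~\cite{PS20}. If $\alpha<1$, then $Z_n$ decays like a random power of $n$. The exponent has limit law $Y_\alpha/2$, whatever the value of $\gb$.

\medskip\noindent{\bf 3.} Neither condition in (b) can be dropped. If $\bbP(T_1=2^k)=2^{-k}$ for $k\ge1$, only the condition on $\oF$ fails. If $\oF(t)\sim(\log t)^{-1/2}(3+\sin\log\log t)$, only the condition on $m$ fails. The proof does show that $-N^{-1}\log Z_n$ is tight in $(0,\infty)$ whenever $m$ is slowly varying.

\medskip\noindent{\bf 4.} By~\eqref{eq:incr},
\beq\label{eq:Gsand}
\gL_{\ell-1}\le G_n(\ell)-\frac{\pi^2n}{2T_\ell^2}\le\gL_\ell+C.
\eeq
So for every unbounded gap distribution with $\bbE\log T_1<\infty$, Theorem~\ref{thm:det} gives the almost sure statement
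\[
-\log Z_n\sim\min_{\ell\ge1}\Big\{\gl(\gb)\ell+\frac{\pi^2n}{2T_\ell^2}\Big\}.
\]

\medskip\noindent{\bf 5.} For bounded gaps, $-n^{-1}\log Z_n$ tends to a positive constant, see Proposition~\ref{pr:bounded}. The classification therefore covers all gap distributions. It concerns scaling without centering: we do not study the fluctuations around a constant limit. We also do not claim an analogue of~\eqref{eq:sharp} for $\gamma=0$ or $\gamma=\infty$.

\section{Key tools}\label{sec:tools}

In Sections~\ref{sec:tools} to~\ref{sec:UB} the environment is arbitrary and no constant depends on it.

\subsection{Notations}
Let $0\le x<x'$ be integers. The traps cut $[x,x']$ into intervals, which we call {\it pieces}. Let $D(x,x')$ be the length of the longest piece, and $D(x)=D(0,x)$. Let $V(x)$ be the sum of the squared lengths of the pieces of $[0,x]$.

Let $K_{x,x'}$ be the matrix with entries $\frac12w(y')\mathbf 1_{\{|y-y'|=1\}}$, indexed by $x<y,y'<x'$. Then
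\[
\bP_y(\gs\wedge H_x\wedge H_{x'}>k)=K_{x,x'}^k\mathbf 1(y).
\]
This matrix is self-adjoint for $\langle f,g\rangle=\sum_yw(y)f(y)g(y)$. Multiplying an eigenvector by $(-1)^y$ changes the sign of its eigenvalue. We denote the spectral radius by $\mu(x,x')\in[0,1)$, with the value $0$ for an empty matrix. It is non-decreasing in the interval.

\subsection{Exact formulas}
The next lemma is a form of the classical factorization of passage times for birth and death chains, which goes back to Karlin and McGregor~\cite{KM}.

\begin{lemma}\label{lem:exact}
Let $x\ge1$ and let $\xi_1,\dots,\xi_{x-1}$ be the eigenvalues of $K_{0,x}$. Then
\beq\label{eq:product}
\frac{u_\mu(x)}{u(x)}=\prod_{j=1}^{x-1}\Big(1-\frac{1-\mu}{1-\xi_j}\Big).
\eeq
Moreover, for $\mu>\mu(0,x)$,
\beq\label{eq:hit}
\bE\big(\mu^{-H_x};H_x<\gs\big)=\frac{w(x)}{2\mu\,u_\mu(x)}.
\eeq
\end{lemma}

\begin{proof}
The determinants $d_x=\det(\mu-K_{0,x})$ satisfy $d_1=1$, $d_2=\mu$ and $d_{x+1}=\mu d_x-\frac14w(x)w(x-1)d_{x-1}$. Comparing with~\eqref{eq:u}, we get $u_\mu(x)=d_x\prod_{0<y<x}(2/w(y))$, which implies~\eqref{eq:product}.

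Let $g(0)=0$, $g(x)=w(x)$, and $g(y)=w(y)\bE_y(\mu^{-H_x};H_x<\gs)$ for $0<y<x$. These numbers are finite because $\mu>\mu(0,x)$. Conditioning on the first step shows that $g$ obeys the recursion in~\eqref{eq:u} on $(0,x)$. Hence $g=g(1)u_\mu$ and $g(1)=w(x)/u_\mu(x)$. The left side of~\eqref{eq:hit} equals $g(1)/(2\mu)$.
\end{proof}

\subsection{A confinement estimate}
Since $Z_n$ may decay only polynomially, we need a bound without polynomial prefactors.

\begin{lemma}\label{lem:conf}
Let $D\ge D(x,x')$ be real, and let $0<\theta<\pi/(D\vee2)$ satisfy
\beq\label{eq:adm}
\tan\theta\,\tan(\theta D/2)\le e^\gb-1.
\eeq
Put $H=H_x\wedge H_{x'}$. For $x<y<x'$ and $k\ge0$,
\[
\bP_y(\gs\wedge H>k)\le\frac{e^\gb(\cos\theta)^k}{\cos(\theta D/2)},\qquad
\bE_y\big((\cos\theta)^{-H};H<\gs\big)\le\frac{e^\gb}{\cos(\theta D/2)}.
\]
In particular $\mu(x,x')\le\cos\theta$.
\end{lemma}

\begin{proof}
On a piece with centre $z$ and length $t$, set $h(y)=\cos(\theta(y-z))/\cos(\theta t/2)$. Then $h=1$ at the endpoints of the pieces, and $1\le h\le1/\cos(\theta D/2)$. We claim that
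\beq\label{eq:super}
\tfrac12w(y)\big(h(y+1)+h(y-1)\big)\le h(y)\cos\theta,\qquad x<y<x'.
\eeq
Away from the traps this is an equality. If $y$ is a trap and the piece on one side has length $t$, the value of $h$ at the neighbour on that side is $\cos\theta+\sin\theta\tan(\theta t/2)$. By~\eqref{eq:adm} this is at most $e^\gb\cos\theta$, which proves~\eqref{eq:super}.

It follows that $(\cos\theta)^{-k}h(S_k)\prod_{i=0}^{k-1}w(S_i)$, stopped at $H$, is a non-negative supermartingale. Since $h\ge1$ and $\prod_{i=1}^kw(S_i)\le e^\gb\prod_{i=0}^{k-1}w(S_i)$, optional stopping gives both bounds.
\end{proof}

We will use two choices of $\theta$.
\begin{itemize}
\item For $\gep\in(0,1)$, the value $\theta=(1-\gep)\pi/D$ satisfies~\eqref{eq:adm} once $D\ge D_0(\gb,\gep)$. In that case $\cos(\theta D/2)\ge\gep$.
\item With $C_0=4/(e^\gb-1)$, the value $\theta=\pi/(D+C_0)$ satisfies~\eqref{eq:adm} for $D\ge4$. Indeed $\tan\theta\le2\theta$ and $\tan(\theta D/2)=\cot(\theta C_0/2)\le2/(\theta C_0)$.
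\end{itemize}

\subsection{A decoupling inequality}
The following lemma, read together with~\eqref{eq:hit}, says that the walk gains little by travelling slowly.

\begin{lemma}\label{lem:dec}
For $\gep\in(0,1)$ there are $C$ and $D_0$, depending on $\gb$ and $\gep$ only, with the following property. If $x\ge1$, $D\ge D(x)\vee D_0$ and $\cos((1-\gep)\pi/D)\le\mu\le1$, then $\mu>\mu(0,x)$ and
\beq\label{eq:dec}
0\le\log\frac{u(x)}{u_\mu(x)}\le C\,\frac{V(x)}{D^2}\le C\Big(1+\frac{\log u(x)}{\log(1+bD)}\Big).
\eeq
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:conf}, $\mu(0,x)\le\cos((1-\gep/2)\pi/D)<\mu$. For $D_0$ large, the numbers $a_j=(1-\mu)/(1-\xi_j)$ therefore lie in $[0,1-\gep/2]$. Using~\eqref{eq:product} and $-\log(1-a)\le a/(1-a)$, we find
\[
0\le\log\frac{u(x)}{u_\mu(x)}\le\frac2\gep\sum_ja_j\le\frac{\pi^2}{\gep D^2}\operatorname{tr}(1-K_{0,x})^{-1}.
\]
The diagonal entry of $(1-K_{0,x})^{-1}$ at $y$ is $1/p_y$, where $p_y$ is the probability that the walk started at $y$ does not return there strictly before $\gs\wedge H_x$. If $y$ is a trap, $p_y\ge1-e^{-\gb}$. If $y$ is interior to a piece of length $t$, the walk reaches an endpoint of that piece before returning to $y$ with probability at least $1/t$, so $p_y\ge(1-e^{-\gb})/t$. Assigning each trap to the piece on its left, we see that the trace is at most $V(x)/(1-e^{-\gb})$.

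For the last inequality, let $\tau_{\ell-1}<x\le\tau_\ell$. The last piece contributes at most $1$ to $V(x)/D^2$. Since $\log(1+bt)/t^2$ is decreasing, \eqref{eq:incr} and~\eqref{eq:affine} give
\[
\sum_{i<\ell}\frac{T_i^2}{D^2}\le\sum_{i<\ell}\frac{\log(1+bT_i)}{\log(1+bD)}\le\frac{\gL_{\ell-1}}{\log(1+bD)}\le\frac{\log u(x)}{\log(1+bD)}.\qedhere
\]
\end{proof}

\section{Lower bound}\label{sec:LB}

We first note that the function $\varphi_n(t)=\log(t\wedge\sqrt n)+\pi^2n/(2t^2)$ decreases on $(0,\infty)$ to $\frac12\log n$. Hence
\beq\label{eq:half}
G_n(\ell)\ge\gL_{\ell-1}+\tfrac12\log n,\qquad M_n\ge\tfrac12\log n.
\eeq

\begin{proposition}\label{pr:LB}
For $\gep>0$ there is $C$ such that $Z_n\ge e^{-(1+\gep)M_n}$ whenever $n\ge C$ and $M_n\le n/C$.
\end{proposition}

\begin{proof}
A walk that reaches $x$ alive and then survives $n$ more steps is alive at time $n$. Therefore
\beq\label{eq:strategy}
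Z_n\ge\bP(H_x<\gs)\,\bP_x(\gs>n),\qquad x\ge1.
\eeq
Let $\ell$ minimize $G_n$, and take $t=T_\ell\wedge\lceil\sqrt n\rceil$ and $x=\tau_{\ell-1}+\lfloor t/2\rfloor$. By choosing the constant in the statement large, we make $t$ as large as we wish. By~\eqref{eq:hit} and~\eqref{eq:affine}, $\bP(H_x<\gs)\ge ce^{-\gL_{\ell-1}}/t$.

The interval $(\tau_{\ell-1},\tau_{\ell-1}+t)$ has no trap. On it, $\sin(\pi(y-\tau_{\ell-1})/t)$ is an eigenvector of $K$ with eigenvalue $\cos(\pi/t)$, so $\bP_x(\gs>n)\ge\frac12\cos^n(\pi/t)$. Since $n/t^2\le1+n/T_\ell^2$, we obtain
\[
-\log Z_n\le\gL_{\ell-1}+\log t+\Big(1+\frac\gep2\Big)\frac{\pi^2n}{2t^2}+O(1)\le\Big(1+\frac\gep2\Big)M_n+O(1).
\]
The last term is absorbed by means of~\eqref{eq:half}.
\end{proof}

\section{Upper bound}\label{sec:UB}

We prove a localized bound, which will be used again in Section~\ref{sec:sharp}. For $1\le x<x'\le\infty$ and $y\in\bbN$, with $H_\infty=\infty$, set
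\[
Z_n[x,x')=\bP(\gs>n,\ H_x\le n<H_{x'}),\qquad \cE_n(y)=\log u(y)+\frac{\pi^2n}{2D(y)^2}.
\]
Suppose that a longest piece of $[0,y]$ lies in $[\tau_{j-1},\tau_j]$. Then $u(y)\ge e^{\gL_{j-1}}D(y)$ by~\eqref{eq:affine}, and $D(y)\le T_j$. Hence
\beq\label{eq:EG}
\cE_n(y)\ge\gL_{j-1}+\varphi_n(D(y))\ge G_n(j).
\eeq

\begin{proposition}\label{pr:UB}
For $\gep\in(0,1)$ there is $C$ such that, for $n\ge C$ and $1\le x<x'\le\infty$,
\[
-\log Z_n[x,x')\ge(1-\gep)\min\Big\{\inf_{x\le y\le x'}\cE_n(y),\ \frac nC\Big\}.
\]
\end{proposition}

\begin{proof}
We take $\gep<1/3$ and prove the bound with $3\gep$ in place of $\gep$.

{\bf Step 1.} Let $1\le y<y'<\infty$ satisfy $u(y')\le2e^{1+\gb}u(y)$. Put $D=D(y')\vee D_0$ and $\mu=\cos((1-\gep)\pi/D)$. If $D_0$ is large enough, Lemma~\ref{lem:dec} gives $u_\mu(y)\ge c\,u(y)^{1-\gep}$. By the Markov property at $H_y$, Lemma~\ref{lem:conf} and~\eqref{eq:hit},
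\[
Z_n[y,y')\le C\sum_{k\le n}\bP(H_y=k<\gs)\,\mu^{n-k}\le\frac{C\mu^n}{u_\mu(y)}.
\]
As $\cos\theta\le e^{-\theta^2/2}$ on $[0,\pi/2]$, it follows that
\beq\label{eq:block}
Z_n[y,y')\le C\exp\Big(-(1-\gep)^2\Big[\log u(y')+\frac{\pi^2n}{2D^2}\Big]\Big).
\eeq

{\bf Step 2.} Let $y_0=x$ and, as long as $y_k<x'$, let $y_{k+1}=x'\wedge\min\{y\colon u(y)\ge e\,u(y_k)\}$. Since $u(y+1)\le2e^\gb u(y)$ for $y\ge1$, Step 1 applies to each pair $(y_k,y_{k+1})$. For this pair the square bracket in~\eqref{eq:block} is at least $k$. It is also at least
\[
a:=\min\Big\{\inf_{x\le y\le x'}\cE_n(y),\ \frac{\pi^2n}{2D_0^2}\Big\}.
\]
Summing over $k$ gives $Z_n[x,x')\le C(1+a)e^{-(1-\gep)^2a}$. By~\eqref{eq:EG} and~\eqref{eq:half}, $a\ge\frac12\log n$ for large $n$. So the last bound is at most $e^{-(1-3\gep)a}$ once $n\ge C(\gb,\gep)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:det}]
We have $Z_n=Z_n[1,\infty)$, and $\cE_n\ge M_n$ by~\eqref{eq:EG}. The two inequalities thus follow from Propositions~\ref{pr:LB} and~\ref{pr:UB}. For each $\ell$ we have $\limsup M_n/n\le\pi^2/(2T_\ell^2)$, so $M_n=o(n)$ if the gaps are unbounded.
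\end{proof}

\section{Proof of Theorem~\ref{thm:class}}\label{sec:class}

Throughout this section we write
\[
L_n=-\log Z_n,\qquad X_i=\log T_i,\qquad Q(x)=\bbP(X_1>x)=\oF(e^x).
\]
By Theorem~\ref{thm:det}, $L_n\sim M_n$ a.s. We first prove the theorem when $m$ is slowly varying. We then prove~\eqref{eq:darling}, and finally show that (a) forces $m$ to be regularly varying.

\subsection{The case where $m$ is slowly varying}\label{sec:slow}
We assume in this subsection that $m$, and hence $\kappa$, is slowly varying. The next lemma shows that $L_n$ behaves like a minimum of i.i.d.\ variables. After it, the argument follows the pattern of Gnedenko's theorem on extremes~\cite{Gn}.

\begin{lemma}\label{lem:tail}
Let $a=a_n\to\infty$ with $a=o(n)$. For each $\gep\in(0,1)$,
\[
e^{-\Phi_n((1+\gep)a)}-o(1)\le\bbP(L_n>a)\le e^{-\Phi_n((1-\gep)a)}+o(1).
\]
\end{lemma}

\begin{proof}
Write $\kappa=\kappa(a)$, so that $\kappa=o(a)$. We first check that, in probability,
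\beq\label{eq:wlln}
\frac1a\max_{\ell\le3a/\kappa}|\gL_\ell-\kappa\ell|\longrightarrow0.
\eeq
By monotonicity it suffices to show that $\gL_k/a\to v$ for $k=\lfloor va/\kappa\rfloor$ and fixed $v>0$. If $\bbE X_1<\infty$, this is Proposition~\ref{pr:lln}. Otherwise $k=o(a)$, and $\gL_k=\sum_{i\le k}X_i+o(a)$ by~\eqref{eq:incr}. Slow variation gives $xQ(x)\le2(m(x)-m(x/2))=o(m(x))$. Hence $kQ(a)\to0$, and we may replace each $X_i$ by $X_i\wedge a$. The truncated sum has mean $km(a)\sim va$ and variance at most $2k\int_0^axQ(x)dx=o(a^2)$. This proves~\eqref{eq:wlln}.

Let $\widetilde M=\min_{\ell\ge1}\{\kappa\ell+\pi^2n/(2T_\ell^2)\}$. By~\eqref{eq:wlln}, \eqref{eq:Gsand} and $L_n\sim M_n$,
\beq\label{eq:close}
\frac1a\big(L_n\wedge2a-\widetilde M\wedge2a\big)\longrightarrow0\quad\text{in probability.}
\eeq
Put $p(s)=\bbP(\pi^2n/(2T_1^2)\le s)$ and fix $v>0$. By independence,
\[
\bbP(\widetilde M>va)=\prod_{\ell\ge1}\big(1-p(va-\kappa\ell)\big).
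\]
The function $p$ is non-decreasing and vanishes for $s\le0$, and $p(va)\to0$ because $a=o(n)$. Comparison with an integral gives
\[
\sum_{\ell\ge1}p(va-\kappa\ell)=\frac{nI(va/n)}{\kappa}+o(1)=(1+o(1))\Phi_n(va)+o(1).
\]
Thus $\bbP(\widetilde M>va)=e^{-\Phi_n(va)}+o(1)$. Take $v=1\pm\gep$ and use~\eqref{eq:close}.
\end{proof}

By the definition of $N$, for each $v>0$,
\beq\label{eq:ratio}
\Phi_n(vN)\sim\frac{I(vz_n)}{I(z_n)},\qquad\text{where } z_n=\frac Nn\to0.
\eeq

\begin{proof}[Proof of~\eqref{eq:weibull}]
If $\oF$ has index $-\gamma$, then $I'(vz)/I'(z)\to v^{\gamma/2}$ as $z\to0$. When $\gamma=\infty$, this limit is $0$ for $v<1$ and $\infty$ for $v>1$. Since $I(vz)=v\int_0^zI'(vs)ds$, we get $\Phi_n(vN)\to v^{1+\gamma/2}$. Lemma~\ref{lem:tail} concludes the proof.
\end{proof}

\begin{proof}[Proof that (a) implies regular variation of $\oF$]
Suppose that $L_n/c_n\Rightarrow W$ as in (a).

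{\bf Step 1.} We show that $L_n/N$ converges in law. By convexity, $I(vz)/I(z)$ is at least $v$ if $v>1$, and at most $v$ if $v<1$. So~\eqref{eq:ratio} and Lemma~\ref{lem:tail} give
\[
\limsup_n\bbP(L_n>vN)\le e^{-v}\quad(v>1),\qquad\liminf_n\bbP(L_n>vN)\ge e^{-v}\quad(v<1).
\]
Therefore $L_n/N$ is tight in $(0,\infty)$, and each of its limit points has $1$ as its only quantile of order $1-e^{-1}$. Since $W$ is finite and not a.s.\ zero, $c_n/N$ stays in a compact subset of $(0,\infty)$. If $c$ is a limit point of $c_n/N$, then $cW$ is a limit point of $L_n/N$, so $1/c$ is the only quantile of that order of $W$. Hence $c_n/N$ converges, and so does the law of $L_n/N$.

{\bf Step 2.} By Step 1, Lemma~\ref{lem:tail} and~\eqref{eq:ratio}, the ratio $I(vz_n)/I(z_n)$ has a limit $h(v)\in[0,\infty]$ for all $v$ outside a countable set. By Lemma~\ref{lem:N}, $(z_n)$ is non-increasing, and $I(z_n)=\kappa(N)/n$ satisfies $I(z_{n+1})\sim I(z_n)$. Placing $z$ between $z_{n+1}$ and $z_n$, we deduce that $I(vz)/I(z)\to h(v)$ as $z\to0$, for the same values of $v$.

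If $h(v)<\infty$ for some $v>1$, then $I$ is regularly varying at zero by (R1). Its index $p$ is at least $1$ by convexity. By (R3), $\oF$ has index $-2(p-1)$. Otherwise $I(vz)/I(z)\to\infty$ for all $v>1$. Convexity gives $I'(v^2z)\ge I(v^2z)/(v^2z)$ and $I'(z)\le I(vz)/((v-1)z)$. Hence
\[
\frac{I'(v^2z)}{I'(z)}\ge\frac{v-1}{v^2}\,\frac{I(v^2z)}{I(vz)}\longrightarrow\infty,
\]
which means that $\oF$ has index $-\infty$.
\end{proof}

\subsection{Infinite logarithmic moment}\label{sec:heavy}
From now on, in this section, $\bbE X_1=\infty$. For $x>0$ define
\[
\nu(x)=\min\{\ell\colon X_\ell>x\},\quad A(x)=x+\sum_{i<\nu(x)}X_i,\quad B(x)=\frac{A(x)}x,\quad q(x)=\frac{m(x)}{xQ(x)}.
\]
The function $A$ is non-decreasing. Let $x_n=\frac12\log n$.

\begin{lemma}\label{lem:A}
For each $\gep\in(0,1)$, almost surely for all large $n$,
\beq\label{eq:sandwich}
(1-\gep)\min\big\{n^\gep,A((1-\gep)x_n)\big\}\le L_n\le(1+\gep)A(x_n).
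\eeq
Moreover $\bbE B(x)=q(x)$, $\bbE B(x)^2\le2q(x)^2$ and, for $z>0$,
\beq\label{eq:laplace}
\bbE e^{-z(B(x)-1)}=\Big(1+z\int_0^1e^{-zy}\Big[\frac{Q(xy)}{Q(x)}-1\Big]dy\Big)^{-1}\ge\frac1{1+zq(x)}.
\eeq
\end{lemma}

\begin{proof}
The index $\nu(x_n)$ gives $M_n\le\gL_{\nu(x_n)-1}+x_n+\pi^2/2$. Let now $\nu=\nu((1-\gep)x_n)$. If $\ell<\nu$, then $T_\ell^2\le n^{1-\gep}$ and $G_n(\ell)\ge n^\gep$. If $\ell\ge\nu$, then $G_n(\ell)\ge\gL_{\nu-1}+x_n$ by~\eqref{eq:half}. Together with Proposition~\ref{pr:lln} and $L_n\sim M_n$, this proves~\eqref{eq:sandwich}.

The variable $B(x)-1$ is a sum of $J$ i.i.d.\ terms in $[0,1]$, distributed as $X_1/x$ given $X_1\le x$. Here $J$ is independent of the terms and $\bbP(J=j)=Q(x)(1-Q(x))^j$ for $j\ge0$. The mean of the sum is $\bbE(X_1;X_1\le x)/(xQ(x))=q(x)-1$. Since $\bbE J(J-1)=2(\bbE J)^2$, its second moment is at most $(q(x)-1)+2(q(x)-1)^2$. This gives the two moment statements. The Laplace transform of the sum is
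\[
\frac{Q(x)}{Q(x)+\bbE(1-e^{-zX_1/x};X_1\le x)},
\]
and Fubini's theorem turns this into the equality in~\eqref{eq:laplace}. The inequality holds because $\int_0^1Q(xy)dy=q(x)Q(x)$.
\end{proof}

\begin{proof}[Proof of~\eqref{eq:darling}]
Suppose that $m$ has index $\rho>0$, and put $\alpha=1-\rho$. Then $m$ is unbounded, so indeed $\bbE X_1=\infty$. By (R3), $q(x)\to1/\rho$ and $Q$ has index $-\alpha$. In particular $\oF(t)=Q(\log t)$ is slowly varying.

The functions $y\mapsto Q(xy)/Q(x)$ converge pointwise on $(0,1)$ to $y^{-\alpha}$, and their integrals $q(x)$ converge to the integral $1/\rho$ of the limit. By Scheff\'e's lemma they converge in $L^1$. So~\eqref{eq:laplace} shows that $\bbE e^{-zB(x)}$ tends to the transform in~\eqref{eq:laws}, that is, $B(x)\Rightarrow Y_\alpha$. Divide~\eqref{eq:sandwich} by $x_n$, let $n\to\infty$, and then let $\gep\to0$.
\end{proof}

\subsection{Necessity of the condition on $m$}
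The two sides of~\eqref{eq:sandwich} may be far apart when $X_1$ puts much mass just below $x_n$. We get around this by selecting suitable times. Suppose that $\bbE X_1=\infty$ and that $L_n/c_n\Rightarrow W$ as in (a).

\begin{lemma}\label{lem:select}
Let $t_k\to\infty$ be such that $q(t_k)$ is bounded. Then the number $q_W=\bbE W/\operatorname{ess\,inf}W$ is finite. Moreover, along a subsequence, $q(yt_k)\to q_W$ for all $y\in(0,1)$ outside a countable set.
\end{lemma}

\begin{proof}
The functions $f_k(y)=\bbE A(yt_k)/t_k=yq(yt_k)$ are non-decreasing and uniformly bounded on $(0,1]$. By Helly's theorem we may assume that they converge pointwise to a function $f$. Let $y\in(0,1)$ be a continuity point of $f$, and let $n_k=\lfloor e^{2yt_k}\rfloor$. By~\eqref{eq:sandwich}, for $\gep<1/2$, almost surely for large $k$,
\[
(1-\gep)\min\big\{n_k^\gep,A((1-2\gep)yt_k)\big\}\le L_{n_k}\le(1+\gep)A(yt_k).
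\]
The variable $[A(yt_k)-A((1-2\gep)yt_k)]/t_k$ is non-negative. Its mean tends to $f(y)-f((1-2\gep)y)$, which is small with $\gep$. Also, $B(yt_k)$ is tight and $n_k^\gep/t_k\to\infty$. Consequently
\beq\label{eq:LB}
\frac{L_{n_k}}{yt_k}-B(yt_k)\longrightarrow0\quad\text{in probability.}
\eeq
Consider any further subsequence along which $B(yt_k)$ converges in law, to $B\ge1$ say. By the second moment bound, $q(yt_k)\to\bbE B$ along it. By~\eqref{eq:laplace}, $\bbE e^{-z(B-1)}\ge1/(1+Cz)$ for all $z>0$, so $\operatorname{ess\,inf}B=1$. By~\eqref{eq:LB} and (a), the ratios $yt_k/c_{n_k}$ have a limit point $c\in(0,\infty)$, and $W$ has the law of $cB$. Then $c=\operatorname{ess\,inf}W$ and $\bbE B=q_W$. This value does not depend on the further subsequence, which proves the lemma.
\end{proof}

\begin{proposition}\label{pr:m}
Under the same assumptions, $m$ is regularly varying with an index in $[0,1]$.
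\end{proposition}

\begin{proof}
We have $(\log m)'(x)=1/(xq(x))$ almost everywhere, so it suffices to show that $q$ has a limit in $[1,\infty]$. We may assume that $\liminf q<\infty$. Lemma~\ref{lem:select} then gives $\liminf q\le q_W$. Since $xq(x)=\bbE A(x)$ is non-decreasing, $q(t_k)\ge yq(yt_k)$ for $y<1$. Applying the lemma along a sequence that realizes the lower limit, and letting $y\to1$, we find that $\liminf q=q_W$.

Suppose that $q(t_k')>q_W+2\delta$ for some $\delta>0$ and some $t_k'\to\infty$. Let
\[
t_k=\inf\{x>t_k'\colon q(x)\le q_W+\delta\}<\infty.
\]
By right-continuity, $q(t_k)\le q_W+\delta$. The monotonicity of $xq(x)$ then gives $t_k'/t_k\le y_0:=(q_W+\delta)/(q_W+2\delta)$. Hence $q(yt_k)>q_W+\delta$ for all $k$ and all $y\in(y_0,1)$. This contradicts Lemma~\ref{lem:select}, so $q\to q_W$.
\end{proof}

\subsection{Conclusion}
If (b) holds, then one of~\eqref{eq:weibull} and~\eqref{eq:darling} applies and gives (a). Conversely, assume (a). If $\bbE X_1<\infty$, then $m$ has a finite positive limit and is slowly varying. If $\bbE X_1=\infty$, Proposition~\ref{pr:m} applies. In both cases $m$ has an index $\rho\in[0,1]$. When $\rho=0$, the regular variation of $\oF$ was proved in Section~\ref{sec:slow}. When $\rho>0$, we saw in Section~\ref{sec:heavy} that $\oF$ is slowly varying. This gives (b). \qed

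\section{Proof of Theorem~\ref{thm:sharp}}\label{sec:sharp}

We first show that the optimal gap is typically well separated from its competitors, by a point process argument as in~\cite{PS20,PS24}. We then prove that in such an environment a single eigenvalue accounts for $Z_n$.

\subsection{Good environments}
Recall the definitions of $\ell$, $\ell'$ and $T$, and put $t=\sqrt{n/N}$. Here $\kappa=\gl(\gb)$, so (R2) and $\Phi_n(N)=1$ show that $N\oF(t)$ tends to some $c_0\in(0,\infty)$. In particular,
\beq\label{eq:poly}
t=n^{\frac1{\gamma+2}+o(1)},\qquad N=n^{\frac\gamma{\gamma+2}+o(1)}.
\eeq
For $\eta\in(0,1/4)$, let $\Omega_n(\eta)$ be the event on which the following hold:
\begin{itemize}
\item[(G1)] $\eta N\le\ell\le\ell'-\eta N$, \ $\ell'\le N/\eta$, \ $\eta t\le T\le t/\eta$ \ and \ $M_n\le N/\eta$;
\item[(G2)] $T_i\le(1-\eta)T$ for all $i<\ell'$ with $i\ne\ell$;
\item[(G3)] $G_n(i)\ge M_n+\eta N$ for all $i\ne\ell$;
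\item[(G4)] $\sum_{i<\ell}T_i^2\le(t^2+n/t)/\eta$.
\end{itemize}

\begin{lemma}\label{lem:good}
We have $\lim_{\eta\to0}\liminf_{n\to\infty}\bbP(\Omega_n(\eta))=1$.
\end{lemma}

\begin{proof}
Since $N\oF(yt)\to c_0y^{-\gamma}$, the point measure $\sum_i\delta_{(i/N,T_i/t)}$ converges in law to a Poisson process $\Pi$ with intensity $dx\otimes c_0\gamma y^{-1-\gamma}dy$, for the vague topology on $[0,\infty)\times(0,\infty]$, see~\cite[Proposition~3.21]{Re}. Vague convergence entails convergence of the points in any compact rectangle whose boundary carries no limit point~\cite[Proposition~3.13]{Re}.

Let $\psi(x,y)=\gl(\gb)x+\pi^2/(2y^2)$. By Proposition~\ref{pr:lln} and~\eqref{eq:poly}, for each $v>0$,
\[
\max_{i\le vN}\big|G_n(i)/N-\psi(i/N,T_i/t)\big|\to0\quad\text{a.s.}
\]
Larger indices are controlled by $G_n(i)\ge(i-1)\log(1+b)$.

Almost surely, $\Pi$ has finitely many points in each rectangle $[0,v]\times[1/v,\infty]$, hence in each sublevel set of $\psi$. Its points have positive and finite coordinates, and no two share an abscissa, a height or a value of $\psi$. So $\psi$ has a unique minimizer on $\Pi$, and the points to its left are lower. There is also a first higher point to its right. It follows that
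\[
\Big(\frac\ell N,\ \frac{\ell'-\ell}N,\ \frac Tt,\ \frac{M_n}N,\ 1-\max_{i<\ell',\,i\ne\ell}\frac{T_i}T,\ \min_{i\ne\ell}\frac{G_n(i)-M_n}N\Big)
\]
converges in law to a vector with positive and finite coordinates. This takes care of (G1)--(G3).

If these conditions hold with parameter $\eta_1$, the sum in (G4) is at most $\sum_{i\le N/\eta_1}(T_i\wedge(t/\eta_1))^2$. For $\gamma<2$, the mean of this bound is $O(Nt^2\oF(t))=O(t^2)$ by (R2). For $\gamma\ge2$ it is $O(Nt\,\bbE T_1)=O(n/t)$. Markov's inequality gives (G4) with high probability when $\eta$ is small enough in terms of $\eta_1$.
\end{proof}

\subsection{Conclusion}
Fix $\eta$ and an environment in $\Omega_n(\eta)$, with $n$ large. Constants may now depend on $\eta$ and on the gap distribution, but not on $n$ or the environment. Put
\[
x_-=\tau_{\ell-1},\qquad x_+=\tau_\ell,\qquad R=\tau_{\ell'-1},\qquad K=K_{0,R},
\]
and write $\mu=\mu_n$, $s=s_n$. By~\eqref{eq:product}, $\mu=\mu(0,R)$.

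\medskip\noindent{\bf Step 1. Reduction to a finite interval.}
We claim that $\cE_n(y)\ge M_n+cN$ if $y\le x_-$ or $y\ge R$. This follows from~\eqref{eq:EG} and (G3), unless $y\ge R$ and the longest piece of $[0,y]$ is $[x_-,x_+]$. In that case, by~\eqref{eq:affine}, \eqref{eq:incr} and (G1),
\[
\cE_n(y)\ge\gL_{\ell'-2}+\frac{\pi^2n}{2T^2}\ge M_n-\tfrac12\log n+(\eta N-1)\log(1+b),
\]
and the claim follows from~\eqref{eq:poly}. Since $M_n\le N/\eta$, Propositions~\ref{pr:LB} and~\ref{pr:UB} with $\gep$ small enough yield
\beq\label{eq:reduce}
0\le Z_n-Z_n[x_-,R)=Z_n[1,x_-)+Z_n[R,\infty)\le e^{-cN}Z_n.
\eeq

\medskip\noindent{\bf Step 2. The spectrum.}
Write $\mu=\cos\theta$ with $\theta\in(0,\pi/2)$. We have $\mu\ge\mu(x_-,x_+)=\cos(\pi/T)$. Together with Lemma~\ref{lem:conf}, this gives
\beq\label{eq:theta}
T\le\pi/\theta\le T+C_0.
\eeq
Let $D=(1-\eta)T$ and $\mu'=\cos((1-\eta/2)\pi/D)$. Since $(1-\eta/2)/(1-\eta)\ge1+\eta/2$,
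\beq\label{eq:gap}
(\mu'/\mu)^n\le e^{-cn/T^2}\le e^{-c\eta^2N}.
\eeq
Delete from $K$ the row and column of $x_0=x_-+\lfloor T/2\rfloor$. What remains is the direct sum of $K_{0,x_0}$ and $K_{x_0,R}$. By (G2) and Lemma~\ref{lem:conf}, its spectral radius is at most $\mu'$. By Cauchy's interlacing theorem, the second largest eigenvalue of $K$ is at most $\mu'$. By symmetry, all eigenvalues other than the simple eigenvalues $\pm\mu$ lie in $[-\mu',\mu']$.

\medskip\noindent{\bf Step 3. The principal eigenvector.}
As $u_\mu(R)=0$, the function $f=u_\mu/w$ on $(0,R)$ satisfies $Kf=\mu f$. It is positive by the Perron--Frobenius theorem. Solving~\eqref{eq:u} inside the gap, we get
\[
u_\mu(x_-+y)=a\sin(\theta y+\omega),\qquad0\le y\le T,
\]
with $a>0$ and, by positivity, $0<\omega<\pi-\theta T\le C_0\theta$. Equation~\eqref{eq:u} at $x_-$ gives $\sin(\theta+\omega)\le2e^\gb\sin\omega$, so that $\omega\ge c\theta$. Therefore
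\beq\label{eq:shape}
c\le\frac\pi\theta-T\le C_0,\qquad s=a\theta\,(1+O(T^{-2})),\qquad u_\mu(x_-)\asymp s,\qquad u_\mu(x_+)\le Cs.
\eeq

Let $0<y<x_-$. Since $\mu>\mu'\ge\mu(0,x_-)$, iterating $Kf=\mu f$ gives
\[
f(y)=f(x_-)\,\bE_y\big(\mu^{-H_{x_-}};H_{x_-}<\gs\big).
\]
Suppose that $j$ traps lie strictly between $y$ and $x_-$. The walk must visit each of them, so the expectation is at most $e^{-\gb j/2}$ times the same expectation with killing parameter $\gb/2$. The latter is bounded, by Lemma~\ref{lem:conf} applied with $\gb/2$ and the angle $(1-\eta/2)\pi/D$. Thus $f(y)\le Cse^{-\gb j/2}$. The same argument applies on $(x_+,R)$, with the walk stopped at $R$. On either side, each value of $j$ corresponds to at most $T$ sites. Hence, outside $(x_-,x_+)$, we have $f\le Cs$ and $\sum f\le CsT\le Ca$.

Let $\bar f(y)=(-1)^yf(y)$. Summing the sine inside the gap, we conclude that
\beq\label{eq:sums}
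\langle f,\mathbf 1\rangle=\frac{2a}\theta+O(a),\qquad\langle f,f\rangle=\frac{a^2T}2+O(a^2),\qquad\langle\bar f,\mathbf 1\rangle=O(a).
\eeq
The last estimate holds because an alternating sum of a unimodal sequence in $[0,a]$ is $O(a)$.

\medskip\noindent{\bf Step 4. Proof of~\eqref{eq:sharp}.}
Expand $\mathbf 1$ in eigenvectors of $K$. By Step 2, \eqref{eq:shape} and~\eqref{eq:sums}, uniformly in $k\ge0$,
\[
K^k\mathbf 1(x_-)=\Gamma\mu^k\big(1+O(1/T)\big)+O\big(\sqrt R\,\mu'^k\big),\qquad\Gamma:=\frac{4f(x_-)}{sT}\asymp\frac1T.
\]
Insert this into
\[
Z_n[x_-,R)=\sum_{k\le n}\bP(H_{x_-}=k<\gs)\,K^{n-k}\mathbf 1(x_-),
\]
and let $J(z)=\bE(z^{-H_{x_-}};H_{x_-}<\gs)$. For $k>n$ we have $\mu^{n-k}\le\mu'^{\,n-k}$, so we may extend the main sum to all $k$ and obtain
\beq\label{eq:main}
Z_n[x_-,R)=\Gamma\mu^nJ(\mu)\big(1+O(1/T)\big)+O\big(\sqrt R\,\mu'^nJ(\mu')\big).
\eeq
By~\eqref{eq:hit}, $\Gamma J(\mu)=2/(\mu sT)$. Next, $\log u(x_-)\le M_n+C=O(N)$, so Lemma~\ref{lem:dec} gives
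\[
\frac{J(\mu')}{J(\mu)}\le\frac{J(\mu')}{J(1)}=\frac{u(x_-)}{\mu'\,u_{\mu'}(x_-)}\le Ce^{CN/\log T}.
\]
Finally $R\le\ell'T$ is at most polynomial in $n$. By~\eqref{eq:gap} and~\eqref{eq:poly}, the second term in~\eqref{eq:main} is thus at most $e^{-cN}$ times the first. Together with~\eqref{eq:reduce} and $\mu=1+O(T^{-2})$, this proves~\eqref{eq:sharp}.

\medskip\noindent{\bf Step 5. Proof of~\eqref{eq:second}.}
We have $s\asymp u_\mu(x_-)$, $u(x_-)\asymp e^{\gL_{\ell-1}}$ and $T\le\sqrt n$. Taking logarithms in~\eqref{eq:sharp} therefore gives
\[
\log Z_n+M_n=n\Big(\frac{\pi^2}{2T^2}+\log\cos\theta\Big)+\log\frac{u(x_-)}{u_\mu(x_-)}+O(1).
\]
By the first estimate in~\eqref{eq:shape}, the first term lies between $cn/T^3$ and $Cn/T^3$. By Lemma~\ref{lem:dec} and (G4), the second lies between $0$ and $CV(x_-)/T^2\le C(1+n/T^3)$. This is~\eqref{eq:second}. The bounds on $T$ are part of (G1), and Lemma~\ref{lem:good} completes the proof. \qed

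\appendix
\section{Bounded gaps}

When the gaps are bounded, the decay rate is that of equally spaced traps, which was computed in~\cite{CP}. We include the short argument for completeness.

\begin{proposition}\label{pr:bounded}
Suppose that the largest possible value $t$ of $T_1$ is finite. Let $\theta\in(0,\pi/(t\vee2))$ solve $\tan\theta\,\tan(\theta t/2)=e^\gb-1$. Then $n^{-1}\log Z_n\to\log\cos\theta$ almost surely.
\end{proposition}

\begin{proof}
Lemma~\ref{lem:conf} on $[0,n+2]$ with $D=t$ gives $Z_n\le C(\cos\theta)^n$. Conversely, almost surely for each $k$, some interval $[x,x']$ consists of $k$ consecutive gaps of length $t$. On it, \eqref{eq:super} is an equality. Thus $f=h/w$, which is bounded above and below, satisfies $K_{x,x'}f=f\cos\theta$ except at the two extreme sites. The Rayleigh quotient of $f$ gives $\mu(x,x')\ge\cos\theta-C/k$. At a point $y$ where the principal eigenvector of $K_{x,x'}$ is maximal, $\bP_y(\gs>n)\ge\mu(x,x')^n$. Apply~\eqref{eq:strategy} at $y$, let $n\to\infty$, and then let $k\to\infty$.
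\end{proof}

\end{document}
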